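\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{Linear models for circle bundles over connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E\rightarrow B$ be a principal circle bundle whose total space is a
closed $1$-connected manifold of dimension $n\geq 5$. Duan proved that its
pullback to $B\#N$ is the connected sum of $E$ with one of the two
suspensions of $N$, and that $w_{2}(B)$ tells which one.

We give a short proof that needs no classification of framed circles. Along
a $2$-sphere of Euler number one the action is modelled on a linear action
on $S^{n}$, and the suspension is read off from the weights.
\end{abstract}

\section{Introduction and main results}

All manifolds are smooth and oriented, and an equality between manifolds
means an orientation preserving diffeomorphism. We write $\mathcal{T}_{n}$
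for the closed connected $n$-manifolds. Throughout, $n\geq 5$ and $m=n-1$.

A free circle action on $E\in \mathcal{T}_{n}$ is the same thing as a
principal circle bundle $p:E\rightarrow B$ with $B\in \mathcal{T}_{m}$,
where $E$ is oriented by the fibre followed by the base. Given
$N\in \mathcal{T}_{m}$, pulling $p$ back along the collapse map
$B\#N\rightarrow B$ produces a new circle bundle
\[
E_{N}\rightarrow B\#N.
\]
The main theorem of Duan \cite{D} identifies the manifold $E_{N}$. Our
purpose is to give it a simpler proof.

Choose an orientation preserving embedding $D^{m}\subset N$, and let $N_{0}$
be the complement of its interior, so that $\partial N_{0}=S^{m-1}$. Regard
$S^{1}$ as the unit complex numbers. For a smooth loop
$\rho :S^{1}\rightarrow SO(m)$ form
\begin{equation}
(D^{2}\times S^{m-1})\cup (S^{1}\times N_{0}),\qquad
(t,x)\in S^{1}\times \partial N_{0}\ \text{ glued to }\ (t,\rho (t)x),
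\tag{1.1}
\end{equation}
with the orientation of $S^{1}\times N_{0}$. Homotopic loops give isotopic
gluing maps, so this manifold depends only on
$[\rho ]\in \pi _{1}(SO(m))=\mathbb{Z}_{2}$.

\bigskip

\noindent \textbf{Definition 1.1} (\cite{D})\textbf{.} The manifold (1.1) is
the \textsl{suspension} $\Sigma _{i}N$, where $i=[\rho ]$. The index $i$ is
read modulo $2$.\hfill $\square $

\bigskip

For $a\in \pi _{2}(B)$ let $e(a)\in \mathbb{Z}$ and
$w_{2}(a)\in \mathbb{Z}_{2}$ be the values on $a$ of the Euler class of $p$
and of the Stiefel--Whitney class $w_{2}(B)$. Everything follows from one
formula, in which the fundamental group of $E$ is unrestricted.

\bigskip

\noindent \textbf{Theorem A.} \textsl{If $a\in \pi _{2}(B)$ has $e(a)=1$,
then for every $N\in \mathcal{T}_{m}$}
\begin{equation}
E_{N}=E\#\Sigma _{w_{2}(a)+1}N.  \tag{1.2}
\end{equation}

Suitable choices of $a$ give all the cases of Duan's theorem.

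\bigskip

\noindent \textbf{Theorem B} (Duan \cite[Theorem B]{D})\textbf{.}
\textsl{Suppose that $E\in \mathcal{T}_{n}$, $n\geq 5$, is $1$-connected.
Every $N\in \mathcal{T}_{n-1}$ then satisfies}
\begin{equation}
E_{N}=\left\{
\begin{array}{ll}
E\#\Sigma _{0}N & \text{\textsl{if} }w_{2}(B)\neq 0, \\
E\#\Sigma _{1}N & \text{\textsl{if} }w_{2}(B)=0.
\end{array}
\right.  \tag{1.3}
\end{equation}
\textsl{When the class $w_{2}(E)=p^{\ast }w_{2}(B)$ is nonzero, one has}
\begin{equation}
E_{N}=E\#\Sigma _{0}N=E\#\Sigma _{1}N.  \tag{1.4}
\end{equation}

\noindent \textbf{Example 1.2.} For the Hopf bundle
$E=S^{2r+1}\rightarrow \mathbb{C}P^{r}$, $r\geq 2$, take for $a$ a suitably
oriented projective line. Then $w_{2}(a)\equiv r+1$, and (1.2) gives
$E_{N}=\Sigma _{r}N$, in agreement with \cite[Example 1.4]{D}.\hfill
$\square $

\bigskip

The difficulty in Theorem B is to determine the index of the suspension.
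Duan does this with two theorems of Goldstein and Lininger
\cite[Theorems 1 and 8]{GL}. The first classifies the framed circles in a
$1$-connected manifold up to isotopy, by a Pontryagin--Thom invariant. The
second computes that invariant for a fibre of $p$. Galaz-Garc\'{\i}a and
Reiser \cite{GR} extended (1.3) to more general bundles, over bases of
dimension at least $5$. Their proof also rests on a study of the isotopy
classes of framed circles \cite[Section 3]{GR}. Huang and Theriault
\cite[Lemma 3.1]{HT} obtain a splitting for sphere bundles, and Chenery and
Theriault \cite{CT} obtain one up to homotopy for sphere fibrations. In these
two statements the twisting is left unspecified.

We neither classify framed circles nor compute an invariant of one. Instead
we observe that, along a sphere representing $a$, the action on $E$ is
locally the linear action
\[
t\cdot (z_{0},z_{1},z_{2},y)=(tz_{0},\,tz_{1},\,t^{k}z_{2},\,y),\qquad
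k\equiv w_{2}(a)\bmod 2,
\]
on $S^{n}$. In this model an invariant tube about the $z_{0}$-circle is
written down explicitly, and its gluing loop is $t\oplus t^{k}\oplus I$. The
two terms of the index $1+w_{2}(a)$ are thus the two weights $1$ and $k$.
The spin and non-spin cases need no separate geometry, and neither does
(1.4).

Two ingredients have earlier sources. The idea of working in a ball around a
disc that spans the fibre is taken from \cite[Lemmas 2.2 and 2.5]{D}; see
also \cite{HT}. A sphere of Euler number one in the orbit space was used by
Kotschick \cite{K} to split a Hopf fibration off a free circle action on a
$4$-manifold.

Apart from elementary homotopy theory, we use three textbook facts.

\begin{enumerate}
\item[i)] A map from $S^{2}$ to a manifold of dimension at least $4$ is
homotopic to an immersion that is injective except for finitely many double
points. There are none if the dimension exceeds $4$. See
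\cite[Chapters II, III]{GG}.

\item[ii)] (Disc theorem.) Two orientation preserving embeddings of $D^{r}$
in a closed connected $r$-manifold are ambient isotopic \cite[Chapter 8]{H}.

\item[iii)] Principal circle bundles are classified by the Euler class, and
oriented vector bundles of rank $r$ over $S^{2}$ by $\pi _{1}(SO(r))$.
\end{enumerate}

Section 2 constructs the model and proves both theorems. Section 3 notes
that the same argument yields the extension in \cite{GR}, with
$4$-dimensional bases included.

\section{The linear model of a free circle action}

Fix $N\in \mathcal{T}_{m}$. A \textsl{tube} in an $n$-manifold $M$ is an
orientation preserving embedding $F:S^{1}\times D^{m}\rightarrow M$. Let
$M(F)$ be obtained by removing the interior of the image of $F$ and
attaching $S^{1}\times N_{0}$ along $F|_{S^{1}\times S^{m-1}}$. The first
lemma only unwinds definitions.

\bigskip

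\noindent \textbf{Lemma 2.1.} \textsl{a) If a tube $F$ in $E$ is
equivariant, that is, $F(t,x)=t\cdot F(1,x)$, then $E(F)=E_{N}$.}

\textsl{b) Let $T$ be a tube in the interior of a smooth closed $n$-ball
$D\subset S^{n}$, and let $\varphi :D\rightarrow E$ be an orientation
preserving embedding. Then $E(\varphi T)=E\#S^{n}(T)$.}

\bigskip

\noindent \textbf{Proof.} a) The map $x\mapsto pF(1,x)$ is an orientation
preserving embedding of $D^{m}$ in $B$, and $F$ trivializes $p$ over it. By
ii) we may form $B\#N$ at this disc. Up to homotopy, the collapse map is the
identity outside the disc and sends $N_{0}$ into it. The pullback is
therefore unchanged outside the disc, and is $S^{1}\times N_{0}$ over
$N_{0}$, attached by $F$.

b) By ii) we may assume that $D$ is a standard hemisphere. The opposite
hemisphere is then a ball in $S^{n}(T)$. Form the connected sum at this ball
and at $\varphi (D)$. The effect is to replace $\varphi (D)$ by $D(T)$, which
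gives $E(\varphi T)$.\hfill $\square $

\bigskip

Write $\mathbb{R}^{m}=\mathbb{C}\times \mathbb{C}\times \mathbb{R}^{n-5}$,
with points $x=(z_{1},z_{2},y)$, and let $S^{n}$ be the unit sphere of
$\mathbb{C}\times \mathbb{R}^{m}$. For $k\in \mathbb{Z}$ the \textsl{$k$-th
model} is the action on $S^{n}$ given by
\[
t\cdot (z_{0},x)=(tz_{0},\rho _{k}(t)x),\qquad
\rho _{k}(t)(z_{1},z_{2},y)=(tz_{1},t^{k}z_{2},y).
\]
The loop $\rho _{k}$ is a product of plane rotations making $1$ and $k$
turns, so $[\rho _{k}]=k+1$ in $\pi _{1}(SO(m))$. For $0<\varepsilon <1$ the
orbit $C=S^{1}\times \{0\}$ has the equivariant tube
\[
T_{\varepsilon }(t,x)=\left( t\sqrt{1-\varepsilon ^{2}|x|^{2}},\
\varepsilon \rho _{k}(t)x\right) .
\]
We orient $S^{n}$ so that $T_{\varepsilon }$ preserves orientation. This
orientation does not depend on $k$ or $\varepsilon $.

\bigskip

\noindent \textbf{Lemma 2.2.} \textsl{In the $k$-th model,
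$S^{n}(T_{\varepsilon })=\Sigma _{k+1}N$.}

\bigskip

\noindent \textbf{Proof.} The complement of the open tube is
$\{(z_{0},x)\in S^{n}:|x|\geq \varepsilon \}$. The map
\[
(z_{0},x)\mapsto \left( z_{0}/\sqrt{1-\varepsilon ^{2}},\ x/|x|\right)
\]
identifies it with $D^{2}\times S^{m-1}$. For $|x|=1$ this map takes
$T_{\varepsilon }(t,x)$ to $(t,\rho _{k}(t)x)$, which is the gluing in
(1.1).\hfill $\square $

\bigskip

To carry the model into $E$, consider the subsets
$\Delta \subset S^{3}\subset V$ of $S^{n}$ defined by
\[
V=\{(z_{0},z_{1})\neq (0,0)\},\qquad S^{3}=\{z_{2}=0,\ y=0\},\qquad
\Delta =S^{3}\cap \{z_{1}\in \mathbb{R}_{\geq 0}\}.
\]
The action is free on $V$, and on $S^{3}$ it is the Hopf action. Orient
$S^{2}=S^{3}/S^{1}$ so that the Hopf bundle has Euler number $1$. The disc
$\Delta $ is bounded by $C$, and it meets every other orbit of $S^{3}$
exactly once.

Division by $|(z_{0},z_{1})|$ identifies $V$ equivariantly with
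$S^{3}\times \mathbb{C}\times \mathbb{R}^{n-5}$. Hence $V/S^{1}$ is the total
space of a vector bundle $\xi _{k}$ of rank $n-3$ over $S^{2}$, namely the
sum of a complex line bundle of degree $\pm k$ and a trivial bundle. Since
$\pi _{1}(SO(2))\rightarrow \pi _{1}(SO(n-3))$ is onto, every oriented bundle
of rank $n-3$ over $S^{2}$ is isomorphic to some $\xi _{k}$.

\bigskip

\noindent \textbf{Lemma 2.3.} \textsl{Let $a\in \pi _{2}(B)$ have $e(a)=1$.
For some $k\equiv w_{2}(a)\bmod 2$ there is an equivariant, orientation
preserving local diffeomorphism $\Phi :V\rightarrow E$ from the $k$-th model
that is injective on $\Delta $.}

\bigskip

\noindent \textbf{Proof.} Represent $a$ by an immersion
$f:S^{2}\rightarrow B$ as in i). Its normal bundle is isomorphic to some
$\xi _{k}$, and $f^{\ast }TB=TS^{2}\oplus \xi _{k}$ gives
$k\equiv w_{2}(a)\bmod 2$. After the fibres of $\xi _{k}$ are shrunk to small
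open discs, the normal exponential map extends $f$ to a local diffeomorphism
$g:V/S^{1}\rightarrow B$. The circle bundles $V$ and $g^{\ast }E$ over
$V/S^{1}\simeq S^{2}$ both have Euler number $1$, so they are isomorphic.
Thus $g$ is covered by an equivariant local diffeomorphism
$\Phi :V\rightarrow E$. If $\Phi $ reverses orientation, precompose it with
$z_{2}\mapsto \overline{z}_{2}$. This fixes $S^{3}$ pointwise and replaces
$k$ by $-k$.

The map $\Phi $ is injective on each orbit. If $n\geq 6$ then $f$ is
injective, so $\Phi $ is injective on $S^{3}$ and we are done.

If $n=5$, choose $f$ at the outset so that the point $C/S^{1}$ is not sent to
a double point; a rotation of $S^{2}$ achieves this. Then the only points of
$\Delta $ that $\Phi $ might identify form finitely many disjoint pairs
$\{q_{j},q_{j}^{\prime }\}$, one over each double point, and all these points
lie on distinct orbits. Choose a smooth invariant function
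$\theta :V\rightarrow \mathbb{R}$ with
\[
\theta (q_{j})=0,\qquad
\exp (i\theta (q_{j}^{\prime }))\cdot \Phi (q_{j}^{\prime })\neq \Phi (q_{j}).
\]
Then $\exp (i\theta )\cdot \Phi $ is injective on $\Delta $. It is equivariant
and covers the same map as $\Phi $, so it is still an orientation preserving
local diffeomorphism.\hfill $\square $

\bigskip

\noindent \textbf{Proof of Theorem A.} Take $k$ and $\Phi $ from Lemma 2.3.
Being locally injective, and injective on the compact set $\Delta $, the map
$\Phi $ is injective on a neighbourhood of $\Delta $. This neighbourhood
contains a smooth closed $n$-ball $D$ with $\Delta $ in its interior. Indeed,
stereographic projection from $(0,-1,0,0)$ turns $\Delta $ into a flat round
disc in $\mathbb{R}^{n}$, and we may take for $D$ a thin solid ellipsoid
around it.

Since $C\subset \Delta $, the tube $T_{\varepsilon }$ lies in the interior of
$D$ for small $\varepsilon $. Then $\Phi T_{\varepsilon }$ is an equivariant
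tube in $E$, and Lemmas 2.1 and 2.2 give
\[
E_{N}=E(\Phi T_{\varepsilon })=E\#S^{n}(T_{\varepsilon })=E\#\Sigma _{k+1}N.
\]
As $k\equiv w_{2}(a)\bmod 2$, this is (1.2).\hfill $\square $

\bigskip

\noindent \textbf{Proof of Theorem B.} Since $\pi _{1}(E)=0$, the homotopy
sequence of $p$ shows that $\pi _{1}(B)=0$ and that
\[
\pi _{2}(E)\overset{p_{\ast }}{\longrightarrow }\pi _{2}(B)
\overset{e}{\longrightarrow }\mathbb{Z}\longrightarrow 0
\]
is exact. By the Hurewicz theorem, a class in $H^{2}(B;\mathbb{Z}_{2})$ or
$H^{2}(E;\mathbb{Z}_{2})$ is zero if and only if it vanishes on $\pi _{2}$.

The coset $A=e^{-1}(1)$ is nonempty and generates $\pi _{2}(B)$. If
$w_{2}(B)=0$, apply Theorem A to any $a\in A$. If $w_{2}(B)\neq 0$, then some
$a\in A$ has $w_{2}(a)=1$, and we apply it to that class. This proves (1.3).

If $p^{\ast }w_{2}(B)\neq 0$, choose $b\in \pi _{2}(E)$ with
$w_{2}(p_{\ast }b)=1$. For $a\in A$, the classes $a$ and $a+p_{\ast }b$ both
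lie in $A$, and $w_{2}$ takes different values on them. Theorem A applied to
each of them gives (1.4).\hfill $\square $

\section{Remarks}

\textbf{3.1.} The piece $S^{1}\times N_{0}$ entered the proof only through
its boundary. Let $P\rightarrow N$ be any principal circle bundle,
trivialized over $D^{m}$, and use $P|_{N_{0}}$ in place of
$S^{1}\times N_{0}$ throughout. Then (1.1) defines two manifolds
$\Sigma _{i}(N,P)$, which are the twisted suspensions of \cite{GR}. In Lemma
2.1 a), $E(F)$ becomes the circle bundle $Q\rightarrow B\#N$ that restricts
to $E$ and $P$ on the two punctured summands. The rest of the proof of
Theorem A is unchanged, and gives
\begin{equation}
Q=E\#\Sigma _{w_{2}(a)+1}(N,P)\qquad \text{whenever }e(a)=1.  \tag{3.1}
\end{equation}

\textbf{3.2.} Suppose only that the fibre of $p$ is null-homotopic in $E$.
Then $e:\pi _{2}(B)\rightarrow \mathbb{Z}$ is still onto, so $e^{-1}(1)$
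still generates $\pi _{2}(B)$. Moreover, $w_{2}$ vanishes on $\pi _{2}(B)$
exactly when the universal cover $\widetilde{B}$ is spin. Hence (3.1) gives
$Q=E\#\Sigma _{1}(N,P)$ if $\widetilde{B}$ is spin, and
$Q=E\#\Sigma _{0}(N,P)$ if it is not. This is \cite[Theorem A]{GR}, which is
stated there for $\dim B\geq 5$. The present proof also covers $\dim B=4$.

\begin{thebibliography}{GG}

\bibitem[CT]{CT} S. Chenery and S. Theriault, Pullbacks of sphere fibrations
over connected sums, arXiv:2604.12586.

\bibitem[D]{D} H. Duan, Circle actions and suspension operations on smooth
manifolds, Math. Proc. Cambridge Philos. Soc. (2026),
doi:10.1017/S0305004125101849; arXiv:2202.06225.

\bibitem[GG]{GG} M. Golubitsky and V. Guillemin, Stable mappings and their
singularities, Graduate Texts in Math. 14, Springer, 1973.

\bibitem[GL]{GL} R. Goldstein and L. Lininger, A classification of
$6$-manifolds with free $S^{1}$ actions, Lecture Notes in Math. 298,
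Springer, 1972, 316--323. (Theorem numbers as quoted in \cite{D}.)

\bibitem[GR]{GR} F. Galaz-Garc\'{\i}a and P. Reiser, Free torus actions and
twisted suspensions, Forum Math. Sigma 13 (2025), e3; arXiv:2305.06068.

\bibitem[H]{H} M. W. Hirsch, Differential topology, Graduate Texts in Math.
33, Springer, 1976.

\bibitem[HT]{HT} R. Huang and S. Theriault, Homotopy of manifolds stabilized
by projective spaces, J. Topol. 16 (2023); arXiv:2204.04368.

\bibitem[K]{K} D. Kotschick, Free circle actions with contractible orbits on
symplectic manifolds, Math. Z. 252 (2006); arXiv:math/0410243.

\end{thebibliography}

\end{document}
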